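\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\gs}{\mathtt{s}}
\newcommand{\gt}{\mathtt{t}}
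\newcommand{\gi}{\mathtt{i}}
\newcommand{\re}{{\textstyle\int}}

\title{Lie's third theorem over differentiable stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Differentiable stacks, Homological vector fields, Integration of Lie algebroids}
\subjclass{22A22, 58A50, 53D17, 58H05}

\begin{document}

\begin{abstract}
\'Alvarez and Cueca identified Lie algebroids over differentiable stacks with quasi LA-groupoids and left open the problem of integrating them. We prove that every quasi LA-groupoid is the Lie algebroid of a groupoid in finite dimensional differentiable 2-stacks. There is no obstruction, and the construction is Morita invariant. It applies to quasi $Q$-groupoids of any degree and it respects symplectic structures. As a result, every quasi Poisson groupoid integrates to a 1-shifted symplectic groupoid and every quasi CA-groupoid gives a 3-shifted symplectic stack. The proof resolves a quasi $Q$-groupoid by $Q$-manifolds and glues their spatial realizations along \'etale maps.
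\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The integration of Lie algebroids over manifolds is well understood. It is obstructed \cite{AM}, the obstructions are known \cite{CrF}, and they disappear once the space of arrows is allowed to be a differentiable stack \cite{TZ}. Many Lie algebroids in Poisson geometry and gauge theory, however, have a Lie groupoid as their base. The best known ones are Mackenzie's LA-groupoids \cite{Mac}, which include the cotangent bundles of Poisson groupoids. Integrating them is harder, because integrations of the algebroids of objects and of arrows need not fit into a groupoid. See \cite{Ste} for sufficient conditions and \cite{Ang} for a recent account of the problem.

\'Alvarez and Cueca \cite{AC} gave a Morita invariant version of these objects. A \emph{quasi $Q$-groupoid} is a graded Lie groupoid with a multiplicative vector field of degree one whose square vanishes up to a coherent homotopy. Those of degree one are called \emph{quasi LA-groupoids}, and they comprise both LA-groupoids and $L_2$-algebroids. In \cite[\S 1.2, \S 3.2.2]{AC} it is proposed that quasi LA-groupoids integrate to groupoids in stacks, that Sullivan's spatial realization is the tool to use, and that quasi Poisson groupoids integrate as Poisson manifolds do in \cite{CaF}. In this work we carry out these proposals.

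Spatial realization \cite{Sul} was introduced into Lie theory by \v{S}evera \cite{Sev1}. For $L_\infty$-algebras it was developed by Getzler \cite{Get} and Henriques \cite{Hen}, and Rogers and Wolfson \cite{RW} obtained finite dimensional integrations. The closest precedent for us is the work of \v{S}evera and \v{S}ira\v{n} \cite{SS}. They integrate a $Q$-manifold to an infinite dimensional Kan simplicial manifold, and locally to finite dimensional local higher groupoids. In these works the base is a point or a manifold. Here it is a stack, and the integration is both global and finite dimensional.

\subsection{Summary}
Our first question is the following:
\begin{align}
\text{What is the global counterpart of a quasi $Q$-groupoid?}\tag{Q1}
\end{align}
In \S\ref{sec:int} we define the spatial realization $Y$ of a quasi $Q$-groupoid. It is assembled from the infinite dimensional spaces of flat connections on simplices and of their gauge transformations. We show that it is nevertheless a finite dimensional object.

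\begin{main}\label{A}
Let $(\cG\rightrightarrows\cM,Q,q)$ be an $n$-graded quasi $Q$-groupoid and let $X$ be the stack presented by its body. Then the truncation $Z=\tau_{\le n+2}Y$ of its spatial realization is a differentiable $(n+2)$-stack, the canonical map $X\to Z$ is a surjective submersion, and
\[\Gamma=X\times_Z X\rightrightarrows X\]
is a groupoid in differentiable $(n+1)$-stacks. Morita equivalent quasi $Q$-groupoids give equivalent groupoids.
\end{main}

This leads to a second question:
\begin{align}
\text{Does every Lie algebroid over a stack come from a groupoid?}\tag{Q2}
\end{align}
We answer it in \S\ref{sec:one} by differentiating $\Gamma$ with \v{S}evera's 1-jet functor \cite{Sev2}.

\begin{main}\label{B}
Every quasi LA-groupoid is the Lie algebroid of a groupoid in differentiable $2$-stacks, namely the one in Theorem \ref{A}. Let $C$ be its core, $E$ its side bundle and $A$ the Lie algebroid of its base groupoid. If the map $C\to E\oplus A$ given by the target and the anchor is fibrewise injective, then it is also the Lie algebroid of a groupoid in ordinary differentiable stacks.
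\end{main}

The appearance of 2-stacks is to be expected. Already for some Lie 2-algebras, truncating one step further fails to give a Lie 2-group \cite{Hen}. Our last question concerns Poisson geometry:
\begin{align}
\text{What do quasi Poisson groupoids and quasi CA-groupoids integrate to?}\tag{Q3}
\end{align}
These are the symplectic quasi $Q$-groupoids of degrees one and two \cite{AC}. We treat all degrees at once in \S\ref{sec:sym}.

\begin{main}\label{C}
For a symplectic quasi $Q$-groupoid of degree $n\ge1$, the stack $Z$ is $(n+1)$-shifted symplectic. If $n=1$, the map $X\to Z$ is Lagrangian. Hence the cotangent quasi LA-groupoid of any quasi Poisson groupoid integrates to a $1$-shifted symplectic groupoid.
\end{main}

The proofs rest on three facts. Higher stacks can be glued along arbitrary diagrams of \'etale maps (\S\ref{sec:stacks}). The path spaces of the realization of a $Q$-manifold are \'etale locally realizations of $Q$-manifolds of smaller degree (\S\ref{sec:real}). Finally, a quasi $Q$-groupoid is resolved by an \'etale diagram of $Q$-manifolds (\S\ref{sec:int}). The only analytic input is the flow of a vector field, used for a lifting property that we prove in Appendix \ref{app}.

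The graded manifolds and groupoids that we integrate have Hausdorff, second countable bodies. The manifolds that present our stacks are finite dimensional, but they are not required to be Hausdorff or second countable.

\subsection{Future outlook}
Our groupoids are weak, and we do not address when an LA-groupoid comes from a strict double Lie groupoid. We prove a differentiation theorem only in degree one, since the 1-jet of a groupoid in stacks is always linear. In higher degrees one should expect to recover the original object only up to a suitable quasi-isomorphism. It would also be interesting to use Theorem \ref{C} to quantize quasi Poisson groupoids, as suggested in \cite{AC}.

\section{Differentiable stacks and their germs}\label{sec:stacks}

In this section we describe \'etale maps and submersions of higher stacks in terms of germs. In that form they behave well under colimits.

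\subsection{Germ spaces}
By a \emph{stack} we mean a hypercomplete sheaf of spaces on the site of finite dimensional supermanifolds and open covers. Limits and colimits of stacks and of spaces are homotopy limits and colimits, see \cite{HTT}.

A \emph{germ} $T$ is the germ of some $\bR^{d|e}$ at the origin. We write $Y_T$ for the stalk of a stack $Y$ at $T$, and $Y_*$ for the space of points of $Y$. Stalks detect equivalences, and they commute with colimits, finite limits and the truncations $\tau_{\le k}$. For $y\in Y_*$, the \emph{germ space} $Y_T(y)$ is the fibre of $Y_T\to Y_*$ over $y$. Germ spaces commute with finite limits.

\begin{defi}
A map of stacks $f:Y\to Z$ is \emph{\'etale} if $Y_T(y)\to Z_T(f(y))$ is an equivalence for all $T$ and $y$. It is a \emph{submersion} if all these maps are onto on $\pi_0$. It is \emph{surjective} if $\pi_0Y_*\to\pi_0Z_*$ is onto.
\end{defi}

For manifolds these are the usual notions. They are stable under composition and base change. If $g$ and $g\circ f$ are \'etale, so is $f$. An \'etale map which is an equivalence on points is an equivalence.

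\begin{defi}[Compare \cite{Sim}]
A \emph{differentiable $0$-stack} is an ordinary manifold. A \emph{differentiable $k$-stack} is a stack $Y$ with a surjective submersion $U\to Y$ from a manifold, called an \emph{atlas}, such that $V\times_YU$ is a differentiable $(k-1)$-stack for every map $V\to Y$ from a manifold.
\end{defi}

The differentiable 1-stacks are the quotient stacks of Lie groupoids. Notice that atlases are always ordinary manifolds. Odd parameters only serve to differentiate.

\subsection{Gluing and truncating}
The next lemma is known when the stacks involved are themselves \'etale, see \cite[Thm. 6.3.5.13]{HTT} and \cite{Car}. We need it without that restriction.

\begin{lem}\label{glue}
Let $(Y_i)$ be a small diagram of stacks all of whose arrows are \'etale, and let $Y$ be its colimit. Then $\coprod_iY_i\to Y$ is \'etale and surjective.
\end{lem}
\begin{proof}
The hypothesis says that $(Y_i)_T\to(Y_i)_*$ is a cartesian natural transformation of diagrams of spaces. By descent \cite[Thm. 6.1.3.9]{HTT}, each of its components is a base change of the map of colimits, which is $Y_T\to Y_*$. So $Y_i\to Y$ is \'etale. Surjectivity holds for any colimit.
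\end{proof}

\begin{lem}\label{trunc}
\begin{enumerate}
\item If all germ spaces of $Y$ are $r$-truncated, then $Y\to\tau_{\le r+1}Y$ is \'etale and surjective.
\item A $0$-truncated stack $P$ with an \'etale map to a manifold $V$ is a manifold.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $F$ be a fibre of $Y_T\to Y_*$ and let $F'$ be the corresponding fibre after truncation. The long exact sequences show that $\pi_jF\cong\pi_jF'$ for $j\le r$ and that $\pi_jF'=0$ for $j>r+1$. Moreover, $\pi_{r+1}F'$ is the kernel of $\pi_{r+1}Y_T\to\pi_{r+1}Y_*$, which is the image of $\pi_{r+1}F=0$.

(2) Let $P'\to V$ be the \'etale space of the sheaf of local sections of $P\to V$. The evaluation map $P'\to P$ is \'etale. Taking for $T$ a germ of $V$ itself, we see that exactly one germ of section passes through each point of $P$. So $P'\to P$ is bijective on points.
\end{proof}

\section{Spatial realization of Q-manifolds}\label{sec:real}

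Here we study the local models for our integration. The main result is Theorem \ref{geom}, which says that any stack covered by them has a differentiable truncation.

\subsection{Flat connections on simplices}
Let $(\cB,Q)$ be a $Q$-manifold with body $M$. For supermanifolds $N$ and $S$, we write $\Flat(N,S;\cB)$ for the set of $Q$-morphisms
\[T[1]N\times S\to\cB.\]
Here $S$ has degree zero and carries the zero vector field, and morphisms preserve degree and parity. We use the same notation for germs. When $N$ is the simplex $\Delta^k$, we always mean germs along $\Delta^k$ in its affine span.

\begin{defi}
The \emph{spatial realization} $\re\cB$ is the stack associated to the simplicial presheaf $K_k(\cB)(S)=\Flat(\Delta^k,S;\cB)$.
\end{defi}

Its stalk at $T$ is the simplicial set $K(\cB)_T=\Flat(\Delta^\bullet,T;\cB)$. We have $K_0(\cB)=M$ and $\re M=M$, and the functor $\re$ preserves finite products. For a germ $N$ we also put
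\[K^N(\cB)_T=\Flat(N\times\Delta^\bullet,T;\cB).\]
Let $I$ be the ideal of forms generated by the differentials of the coordinates of $N$. Reduction modulo $I$ gives a map $K^N(\cB)_T\to K(\cB)_{N\times T}$.

We call a $Q$-morphism $p:\cE\to\cB$ a \emph{fibration} if its differential at each point of the body is onto in all nonzero degrees. The following result is proven in Appendix \ref{app}.

\begin{prop}\label{lift}
Let $p:\cE\to\cB$ be a fibration and let $N,T$ be germs. Then
\[\text{\rm(a)}\quad K(\cE)_T\to K(\cB)_T\times_{K(\cB)_*}K(\cE)_*,\qquad\qquad \text{\rm(b)}\quad K^N(\cB)_T\to K(\cB)_{N\times T}\]
are Kan fibrations, where the fibre product in {\rm(a)} is the strict one.
\end{prop}

By a \emph{ball} we mean a convex open neighborhood of the origin in a graded vector space with coordinates of degrees $\ge0$.

\begin{lem}\label{local}
\begin{enumerate}
\item The map $M\to\re\cB$ is a surjective submersion, and open embeddings of $Q$-manifolds have \'etale realizations.
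\item If $\cW$ is a ball, then $\re T[1]\cW$ is a point.
\item Let $p:\cE\to\cB$ be a fibration. Then $\cE'=p^{-1}(M)$ is a $Q$-submanifold, and $\re\cE'\to\re\cE\times_{\int\cB}M$ is \'etale.
\item The map $K(\cB)_T\to K^N(\cB)_T$ is a homotopy equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Proposition \ref{lift}(a) to $\cB\to *$. It shows that the germ space of $\re\cB$ at $m\in M$ is the strict fibre of $K(\cB)_T\to K(\cB)_*$. This fibre only depends on a neighborhood of $m$, and its set of vertices is $M_T(m)$. This proves (1).

In (3), $\cE'$ is cut out by the pullbacks of the coordinates of positive degree. These are independent and generate a $Q$-invariant ideal. The strict fibre for $\cE'$ is the strict fibre product of those for $\cE$ and $M$ over that for $\cB$. By Proposition \ref{lift}(a) it is a homotopy fibre product.

A $k$-simplex of the simplicial interval determines an affine function $\lambda:\Delta^k\to[0,1]$. A $Q$-morphism to $T[1]\cW$ is the same as a graded map $w$ to $\cW$, and $w\mapsto\lambda w$ contracts every stalk. This proves (2). For (4), pull back along $(x,t)\mapsto(\lambda(t)x,t)$ on $N\times\Delta^k$.
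\end{proof}

\subsection{Lowering the degree}

\begin{defi}
A stack $Y$ has \emph{height at most $r$} if there is an \'etale surjective map $\coprod_i\re\cB_i\to Y$, where the $\cB_i$ are $Q$-manifolds of degree at most $r$.
\end{defi}

In this situation, let $U=\coprod_iM_i$ be the union of the bodies. By Lemma \ref{local}(1), $U\to Y$ is a surjective submersion. It is \'etale if $r=0$.

\begin{prop}\label{loop}
Let $Y$ have height at most $r$, with $r\ge1$, and let $V\to Y$ be a map from a manifold. Then $V\times_YU$ has height at most $r-1$.
\end{prop}
\begin{proof}
Take a point $(v,u,\gamma)$ of $V\times_YU$, where $u\in M_i$ and $\gamma$ is a path in $Y_*$. We have to find a $Q$-manifold $\cE'$ of degree at most $r-1$ and an \'etale map $\re\cE'\to V\times_YU$ that hits this point.

\emph{Step 1: reduction to a chart.} Let $\cB\subset\cB_i$ be a chart around $u$, with body $M$. Since $M\to Y$ is a submersion, after shrinking $V$ we can factor $V\to Y$ through a map $\sigma:V\to M$ with $\sigma(v)=u$, by a homotopy that restricts to $\gamma$ at $v$. The resulting map $V\times_{\int\cB}M\to V\times_YU$ is \'etale, because $\re\cB\to Y$ is. It sends $(v,u,\mathrm{id})$ to our point. So we may assume that $Y=\re\cB$ and $U=M$.

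\emph{Step 2: replacing $\sigma$ by a fibration.} Let $\xi^a$ be the coordinates of positive degree on $\cB$. Let $\cW$ be a ball with coordinates $w^a$ of degrees $|\xi^a|-1$. On $\cB\times T[1]\cW$ consider the degree zero vector field
\[R=\Big[Q+d,\ \sum_aw^a\frac{\partial}{\partial\xi^a}\Big].\]
It commutes with $Q+d$ and it annihilates the $w^a$ and the $dw^a$. Modulo the ideal $(w)$ generated by the $w^a$, it equals $\sum_a dw^a\,\partial/\partial\xi^a$. In particular it vanishes along $\cB\times0$, so its time one flow $\Phi$ is defined near $(u,0)$. After shrinking $V$ and $\cW$ we obtain a $Q$-morphism
\[p=\pr_\cB\circ\,\Phi\circ(\sigma\times\mathrm{id}):\ \cE=V\times T[1]\cW\longrightarrow\cB\]
such that $p|_{V\times0}=\sigma$ and $p^*\xi^a\equiv dw^a$ modulo $(w)$. After shrinking again, the coordinates of $V$, the $w^a$ and the $p^*\xi^a$ therefore form a coordinate system on $\cE$. In particular $p$ is a fibration.

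\emph{Step 3: conclusion.} The $Q$-manifold $\cE'=p^{-1}(M)$ has as coordinates those of $V$ and the $w^a$, so its degree is at most $r-1$. By Lemma \ref{local}(2), $V\to\re\cE$ is an equivalence. By Lemma \ref{local}(3), the map
\[\re\cE'\longrightarrow\re\cE\times_{\int\cB}M\simeq V\times_{\int\cB}M\]
is \'etale. It sends $(v,0)$ to $(v,u,\mathrm{id})$.
\end{proof}

\begin{thm}\label{geom}
If $Y$ has height at most $r$, then $Z=\tau_{\le r+1}Y$ is a differentiable $(r+1)$-stack with atlas $U$, and $Y\to Z$ is \'etale and surjective.
\end{thm}
\begin{proof}
We first show by induction that the germ spaces of $Y$ are $r$-truncated. For $r=0$ they are germ spaces of manifolds. For $r\ge1$ and $u\in U$ over $y$, the set $U_T(u)$ meets every component of $Y_T(y)$. The space $U_T(u)\times_{Y_T(y)}U_T(u)$ is a germ space of $U\times_YU$, so it is $(r-1)$-truncated by Proposition \ref{loop}. Hence so are all the loop spaces of $Y_T(y)$.

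By Lemma \ref{trunc}(1), $Y\to Z$ is \'etale and surjective, so $Z$ has height at most $r$ too. For a map $V\to Z$ from a manifold, the stack $V\times_ZU$ is $r$-truncated. If $r=0$ it is \'etale over $V$, hence a manifold by Lemma \ref{trunc}(2). If $r\geq1$ it has height at most $r-1$, hence it is a differentiable $r$-stack by induction.
\end{proof}

\section{Integration of quasi Q-groupoids}\label{sec:int}

In this section we prove Theorem \ref{A}. Let $\cG\rightrightarrows\cM$ be an $n$-graded Lie groupoid with Lie algebroid $\cA$ and body $G\rightrightarrows M$, and put $X=[M/G]$. For $a\in\Gamma\cA$ we denote by $a^r$ its right invariant extension and we put $a^l=-\gi_*a^r$, where $\gi$ is the inversion. According to \cite{AC}, a \emph{quasi $Q$-structure} consists of a multiplicative vector field $Q$ of degree $1$ and a section $q\in\Gamma\cA$ of degree $2$ such that
\begin{equation}\label{qq}
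Q^2=q^l-q^r,\qquad[Q,q^r]=0.
\end{equation}

\subsection{A resolution by Q-manifolds}
The total differential used below extends the one of Mehta's $Q$-algebroids \cite{Meh}. For $Q=0$ and $q=0$, the resolution is the one that Pridham uses for Artin stacks \cite{Pri}.

Let $v_0,\dots,v_p:\cG^{(p)}\to\cM$ be the vertex maps of the nerve. A section $a\in\Gamma\cA$ gives a vector field $a^{(i)}$ on $\cG^{(p)}$ which moves only the $i$-th vertex. For $p=1$ these are $a^{(0)}=a^r$ and $a^{(1)}=-a^l$. They define an action of $\cA^{p+1}$, with action algebroid $\cA_p=\bigoplus_iv_i^*\cA$. We put
\[\cB_p=\cA_p[1]=\cG^{(p)}\times_{\cM^{p+1}}\cA[1]^{p+1}.\]
These are graded manifolds of degree at most $n+1$, with bodies $G^{(p)}$. They form the nerve of the pullback of $\cG$ along $\cB_0=\cA[1]\to\cM$.

Being multiplicative, $Q$ induces a vector field on each $\cG^{(p)}$, still denoted by $Q$. It also induces a derivation $\delta$ of $\cA$, defined by $(\delta a)^r=[Q,a^r]$, and $[Q,a^{(i)}]=(\delta a)^{(i)}$. So $\delta$ extends to a derivation of $\cA_p$ with symbol $Q$. Let $c$ be the section $(q,\dots,q)$ of $\cA_p$. Then \eqref{qq} gives
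\[\delta^2=-[c,\cdot],\qquad\delta c=0.\]
On $\cB_p$ we have the algebroid differential $d_{\cA_p}$, the contractions $\iota_e$, the Lie derivatives $L_e=[\iota_e,d_{\cA_p}]$, and the linear vector field $L_\delta$ associated to $\delta$. We define
\[\bQ=d_{\cA_p}+L_\delta+\iota_c.\]
If $a_\mu$ is a local frame of $\cA$ and $\alpha_i^\mu$ are the dual coordinates on the $i$-th copy of $\cA[1]$, then
\begin{equation}\label{formula}
\bQ f=Qf+\sum_{i,\mu}\alpha^\mu_i\,a_\mu^{(i)}(f)\qquad\text{for functions $f$ on }\cG^{(p)}.
\end{equation}

\begin{prop}\label{res}
The pair $(\cB_\bullet,\bQ)$ is the nerve of a groupoid in $Q$-manifolds. Each vertex map $\cB_p\to\cB_0$ is locally isomorphic to a projection $\cB_0\times T[1]\cW\to\cB_0$. All the arrows in the diagram $\re\cB_\bullet$ are \'etale.
\end{prop}
\begin{proof}
Since $\delta$ is a derivation, $L_\delta$ commutes with $d_{\cA_p}$. The Cartan relations then give
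\[\bQ^2=L_{\delta^2}+L_c\pm\iota_{\delta c}=0.\]
The vertex maps $\cA_p\to\cA$ are algebroid morphisms compatible with $\delta$ and $c$, so they induce $Q$-morphisms. A simplicial operator preserves $Q$, and it relates $a^{(i)}$ to the sum of the $a^{(j)}$ over the vertices $j$ coming from $i$. By \eqref{formula} it is a $Q$-morphism too.

Fix a vertex $i$ and choose fibre coordinates $y^j$ for the submersion $v_i:\cG^{(p)}\to\cM$. The vector fields $a_\mu^{(l)}$ with $l\ne i$ form a frame of its vertical bundle. By \eqref{formula}, the functions $y^j,\bQ y^j$ are then fibre coordinates for $\cB_p\to\cB_0$. This gives the local product. By Lemma \ref{local}(1,2) the vertex maps have \'etale realizations, and so all simplicial operators do.
\end{proof}

A $Q$-morphism to $\cB_0$ is a flat connection with values in the quasi $Q$-groupoid, and a $Q$-morphism to $\cB_1$ is a gauge transformation between two of them. The local product has the following consequence, which we shall use in \S\ref{sec:one}. Given a flat connection $\phi$, any graded map to $\cG$ with source $\pr_\cM\circ\,\phi$ lifts to a unique gauge transformation with source $\phi$. We write
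\[\Flat(N,S;\cG)=\big(\Flat(N,S;\cB_1)\rightrightarrows\Flat(N,S;\cB_0)\big).\]

\begin{defi}
The \emph{spatial realization} of $(\cG\rightrightarrows\cM,Q,q)$ is $Y=\colim_p\re\cB_p$. Equivalently, it is the stack associated to $S\mapsto\colim_k\Flat(\Delta^k,S;\cG)$. The inclusions of the bodies $G^{(p)}\subset\cB_p$ induce a map $X\to Y$.
\end{defi}

\subsection{Morita invariance}
As with the quasi Poisson groupoids of \cite{BCLX}, Morita equivalence of quasi $Q$-groupoids is generated by two operations:
\begin{enumerate}
\item gauge transformations of $(Q,q)$ by degree $1$ sections $b$ of $\cA$, see \cite[\S 2.3.2]{AC};
\item projections $\cG'\to\cG$ that relate $(Q',q')$ to $(Q,q)$, where $\cG'$ is the pullback of $\cG$ along a surjective submersion $\cM'\to\cM$.
\end{enumerate}

\begin{prop}\label{morita}
Both operations preserve the map $X\to Y$ up to equivalence.
\end{prop}
\begin{proof}
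For (1), put $e=(b,\dots,b)\in\Gamma\cA_p$. The translations $\exp\iota_e$ form a simplicial automorphism of $\cB_\bullet$ which fixes the bodies. It conjugates $\bQ$ to
\[\bQ+L_e+[\iota_e,L_\delta]+\tfrac12[\iota_e,L_e].\]
The last two terms are, up to sign, contractions with $\delta e$ and $\frac12[e,e]$. This is the vector field attached to the gauge transform of $(Q,q)$ by $-b$.

For (2), the algebroid $\cA'$ is the pullback algebroid of $\cA$. If $y^j$ are fibre coordinates of $\cM'\to\cM$, then $y^j,\bQ'y^j$ are fibre coordinates of $\cB_0'\to\cB_0$. So $\re\cB_0'\to\re\cB_0$ is \'etale. By Lemma \ref{glue} these stacks are \'etale covers of $Y'$ and $Y$, hence $Y'\to Y$ is \'etale. It remains to see that $Y'_*\to Y_*$ is an equivalence.

The same coordinates show that a $Q$-morphism to $\cB'_0$ is a $Q$-morphism to $\cB_0$ together with a graded lift to $\cM'$. Such lifts exist locally. So the fully faithful functors $\Flat(N,*;\cG')\to\Flat(N,*;\cG)$ become an equivalence after sheafification in the ordinary manifold $N$. For a presheaf of spaces $F$ on manifolds, put $\Sing F=\colim_kF(\Delta^k)$. This functor preserves colimits. It sends the sieve of an open cover of $N$ to the inclusion of the small simplices in $\Sing N$. That inclusion is a weak equivalence by the classical subdivision argument, which only involves affine maps of simplices. So $\Sing$ inverts sheafification. Since $Y_*=\Sing\Flat(-,*;\cG)$, we are done.
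\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $r=n+1$. By Proposition \ref{res} and Lemma \ref{glue}, the map $\re\cB_0\to Y$ is \'etale and surjective. So $Y$ has height at most $r$. By Theorem \ref{geom}, $Z$ is a differentiable $(r+1)$-stack with atlas $M$. This atlas factors through $X$, so $X\to Z$ is a surjective submersion. Its base changes, the source and target of $\Gamma$, are then surjective submersions as well.

The stack $P=M\times_ZM$ is a differentiable $r$-stack. Let $W\to P$ be an atlas. The map $P\to\Gamma$ is a base change of $M\times M\to X\times X$. So $W\to\Gamma$ is a surjective submersion, and $V\times_\Gamma P$ is a manifold for every manifold $V$ over $\Gamma$. Therefore
\[V\times_\Gamma W=(V\times_\Gamma P)\times_PW\]
is a differentiable $(r-1)$-stack, and $\Gamma$ is a differentiable $r$-stack. The last assertion follows from Proposition \ref{morita}.
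\end{proof}

\section{Degree one: Lie's third theorem for quasi LA-groupoids}\label{sec:one}

Now we take $n=1$, so that $\cG\rightrightarrows\cM$ is $H[1]\rightrightarrows E[1]$ for a VB-groupoid $H\rightrightarrows E$ with core $C$. We show that differentiating $\Gamma$ gives back the quasi LA-groupoid.

\subsection{The Lie functor}
Put $D=\bR^{0|1}$. Following \cite{Sev2}, the \emph{Lie algebroid} of a groupoid is the stack of morphisms into it from the pair groupoid of $D$. For $\Gamma=X\times_ZX$ this is
\[\Lie(\Gamma)=X^D\times_{Z^D}Z,\]
where $Z^D(S)=Z(D\times S)$. The monoid $\End(D)$ acts on it. Dilations give the grading and odd translations give the homological vector field. For a Lie groupoid with Lie algebroid $A$ one gets the $Q$-manifold $A[1]$.

On the other hand, let $\fX=[\cM/\cG]$. The projection $\cB_1\to\cG$ is a Morita map, and \eqref{formula} says that it relates $\bQ$ to $Q$ up to the tautological natural transformation. So $\fX=[\cB_0/\cB_1]$, and the grading and $\bQ$ give an action of $\End(D)$ on $\fX$. This is the Lie algebroid over $X$ presented by the quasi LA-groupoid. The first part of Theorem \ref{B} asserts that there is an $\End(D)$-equivariant equivalence $\fX\simeq\Lie(\Gamma)$.

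\subsection{Flat connections and source fibres}
Locally, a morphism from $TN$ to the Lie algebroid of a Lie groupoid is the same as a map from $N$ to a source fibre, up to translation. The next result says that the same holds here.

\begin{thm}\label{darboux}
Let $n=1$ and let $Y\to Z$ be any \'etale map. For all germs $N$ and $T$ there is a natural equivalence
\[\Flat(N,T;\cG)\simeq X_{N\times T}\times_{Z_{N\times T}}Z_T.\]
\end{thm}
\begin{proof}
\emph{Step 1: a strict model for the right hand side.} Colimits commute with base change, and $\re\cB_p\to Z$ is \'etale. So the right hand side is the colimit over $p$ of
\[G^{(p)}_{N\times T}\times_{Z_{N\times T}}Z_T\simeq G^{(p)}_{N\times T}\times_{K(\cB_p)_{N\times T}}K(\cB_p)_T.\]
By Lemma \ref{local}(4) we can replace $K(\cB_p)_T$ by $K^N(\cB_p)_T$. By Proposition \ref{lift}(b) the homotopy fibre product is then the strict one. Its $k$-simplices form the set
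\[F_{k,p}=\{\phi\in\Flat(N\times\Delta^k,T;\cB_p):\ \phi^*f\in I\ \text{ whenever }|f|>0\}.\]
For each $k$, $F_{k,\bullet}$ is the nerve of a groupoid $F_k$, and $F_0=\Flat(N,T;\cG)$. It suffices to prove that the pullback functor $F_0\to F_k$ is an equivalence for every $k$.

Call a form \emph{horizontal} if it contains no differentials along $\Delta^k$. Suppose that a $Q$-morphism $\phi$ pulls back all functions to horizontal forms. Then $d\phi^*f=\phi^*\bQ f$ is horizontal as well, so $\phi$ is constant along $\Delta^k$ and comes from $F_0$. Notice that, for $\phi\in F_{k,p}$, functions of degree at most $1$ always pull back to horizontal forms.

\emph{Step 2: the functor is fully faithful.} It is clearly faithful. Take an arrow $\phi\in F_{k,1}$ whose source and target come from $F_0$. As coordinates on $\cB_1$ we can use functions from the two copies of $\cB_0$ and coordinates on $\cG$. The latter have degree at most $1$. So all of them pull back to horizontal forms, and $\phi$ comes from $F_0$.

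\emph{Step 3: the functor is essentially surjective.} Take $\phi\in F_{k,0}$. Modulo $I$ it is a $Q$-morphism to $M$, so it sends $\Delta^k$ to a single point $m\in M$. Near the unit at $m$, choose fibre coordinates for $\gs:\cG\to\cM$ which vanish on the units: $y^j$ of degree $0$ and $z^\nu$ of degree $1$. Let $b^\nu$ be the degree $2$ coordinates on $\cB_0$ dual to a frame of $C$. The vector fields $a^{(0)}+a^{(1)}$ are tangent to the units. So, after a linear change of the $z^\nu$, equation \eqref{formula} gives
\begin{equation}\label{core}
\bQ z^\nu=\gt^*b^\nu-\gs^*b^\nu+(\text{products of functions of degree }1)\qquad\text{along }y=0.
\end{equation}

Write $\phi^*b^\nu\equiv\beta^\nu$ modulo $I^2$, where $\beta^\nu$ has degree one along both $N$ and $\Delta^k$. There are no coordinates of degree $3$ on $\cB_0$, so $d\phi^*b^\nu=\phi^*\bQ b^\nu$ lies in $I^2$. Hence $d_\Delta\beta^\nu=0$. By the Poincar\'e lemma, $\beta^\nu=d_\Delta g^\nu$ for some horizontal 1-forms $g^\nu$.

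Consider the graded map to $\cG$ with source $\pr_\cM\circ\,\phi$ and with $y^j=0$, $z^\nu=-g^\nu$. It lifts to a gauge transformation from $\phi$ to some $\phi'$. This lies in $F_{k,1}$, because the fibre coordinates $z^\nu,\bQ y^j,\bQ z^\nu$ pull back to elements of $I$. By \eqref{core},
\[\phi'^*b^\nu\equiv\phi^*b^\nu-dg^\nu\equiv0\mod I^2.\]
The elements of degree $2$ in $I^2$ are horizontal. So $\phi'$ comes from $F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\vartheta$ be the coordinate of $D$. A graded map from $T[1]D\times S$ to a $Q$-manifold $\cB$ sends a coordinate $\xi$ to $(\xi_0+\vartheta\xi_1)(d\vartheta)^{|\xi|}$. It is a $Q$-morphism exactly when $\xi_1=(Q\xi)_0$ for all $\xi$. So $\Flat(D,-;\cB)$ is the supermanifold underlying $\cB$, with its action of $\End(D)$, see \cite{Sev2}. Hence $\fX$ is the stack associated to $\Flat(D,-;\cG)$.

Now take $N=D$ in the previous proof. Let $Y_D$ be the stack associated to $\colim_pK^D(\cB_p)$. The maps used there are the stalks of maps of stacks
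\[\fX\longrightarrow\colim_kF_k\longrightarrow X^D\times_{Y^D}Y_D\longleftarrow X^D\times_{Y^D}Y\longrightarrow X^D\times_{Z^D}Z.\]
These commute with precomposition by families of endomorphisms of $D$, and we have seen that they are equivalences on stalks. So $\fX\simeq\Lie(X\times_ZX)$ equivariantly, for every \'etale map $Y\to Z$. Taking $Z=\tau_{\le3}Y$ proves the first assertion.

For the second one, notice that the coordinates of $\cB_0$ of degrees $1$ and $2$ are dual to $E\oplus A$ and $C$. Up to signs, the linear part of $\bQ$ between them is dual to $C\to E\oplus A$. Suppose that this map is injective. Then, on a chart around any point, we can choose degree $1$ functions $\zeta^\nu$ such that the $\bQ\zeta^\nu$ are the degree $2$ coordinates. They define a fibration from the chart to $T[1]\cW$, where $\cW=\bR^{\operatorname{rk}C}[1]$. Its fibre has degree $1$ and the same body as the chart. By Lemma \ref{local}, the realization of this fibre is \'etale over $\re\cB_0$.

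So $Y$ has height at most $1$, with $U$ an open cover of $M$. By Theorem \ref{geom}, $Y$ is \'etale over the differentiable 2-stack $Z=\tau_{\le2}Y$. The stack $M\times_ZM$ is 1-truncated and has height $0$ by Proposition \ref{loop}, so it is a differentiable 1-stack. As in the proof of Theorem \ref{A}, so is $X\times_ZX$.
\end{proof}

\subsection{Examples}

\begin{exa}[LA-groupoids]
Theorem \ref{B} applies to every LA-groupoid, whether or not the Lie algebroids $H$ and $E$ are integrable. The injectivity condition holds for multiplicative foliations and whenever the core is zero. For a Lie algebroid over a manifold we get a groupoid in \'etale stacks, as in \cite{TZ}.
\end{exa}

\begin{exa}[Actions and central extensions]
The quasi LA-groupoids that \cite[\S 3.6]{AC} attaches to an action of an $L_2$-algebra on a Lie groupoid, or to a closed 1-shifted 2-form, are all integrable. The action need not be complete, and the periods of the form need not be discrete.
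\end{exa}

\section{Integration of symplectic quasi Q-groupoids}\label{sec:sym}

In this section we prove Theorem \ref{C}. Following \cite[\S 2.4]{AC}, we assume that $\cG$ has a multiplicative symplectic form $\omega$ of degree $n\ge1$, that $Q$ is Hamiltonian, and that $q^r$ is the Hamiltonian vector field of $\gt^*\theta$ for a function $\theta$ on $\cM$.

\subsection{Shifted symplectic forms}
We recall the notions that we need from \cite{PTVV,CZ}. A \emph{closed $\ell$-shifted 2-form} on a stack is a map to the Eilenberg--MacLane stack $K(\Omega^2_{cl},\ell)$. For the stack of a simplicial presheaf, such a map is given by any simplicial cocycle $\varpi$ of closed 2-forms on the $\ell$-simplices. The tangent complex at a vertex is the normalized complex of the simplicial tangent space. The latter is the germ space for $T=\bR^{0|2}$, so \'etale maps preserve tangent complexes. The form induces a pairing
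\begin{equation}\label{shuffle}
\langle v,w\rangle=\sum_{(i,j)\text{-shuffles }(\mu,\nu)}\operatorname{sign}(\mu,\nu)\,\varpi(s_\nu v,s_\mu w)
\end{equation}
between chains of degrees $i$ and $j$ with $i+j=\ell$. The form is \emph{symplectic} if this pairing is perfect on homology at every point. A map with a trivialization of the pullback form is \emph{Lagrangian} if the induced pairing between its relative tangent complex and the tangent complex of its domain is perfect on homology. The \v{C}ech nerve of a Lagrangian map to an $\ell$-shifted symplectic stack is an \emph{$(\ell-1)$-shifted symplectic groupoid} \cite{Cal,Saf}.

\subsection{The symplectic form on the resolution}
As for ordinary symplectic groupoids, there is an isomorphism $\kappa:\cA\to T^*[n]\cM$ such that
\[\iota_{a^r}\omega=\gt^*\kappa(a),\qquad\iota_{a^l}\omega=\gs^*\kappa(a).\]
It identifies $\cB_0$ with $T^*[n+1]\cM$. The tautological 1-form becomes $\lambda=\sum_\mu\alpha^\mu\kappa(a_\mu)$, so $\omega_0=d\lambda$ is a symplectic form of degree $n+1$. Let $\omega_1$ be the pullback of $\omega$ to $\cB_1$. It is closed and multiplicative.

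\begin{lem}\label{forms}
We have $L_\bQ\omega_1=\pm(\gt^*\omega_0-\gs^*\omega_0)$ and $L_\bQ\omega_0=0$.
\end{lem}
\begin{proof}
By \eqref{formula}, $\iota_\bQ\omega_1$ is the sum of $\gt^*\lambda-\gs^*\lambda$ and the pullback of the exact form $\iota_Q\omega$. This gives the first equation. Applying $L_\bQ$ to it, we see that $\eta=L_\bQ\omega_0$ satisfies $\gt^*\eta=\gs^*\eta$.

Let $o:\cM\to\cB_0$ be the zero section. Restrict the last identity to the arrows of $\cB_1$ which cover units of $\cG$ and have source in $o(\cM)$. These form a copy of $\cB_0$, and we get $\eta=\pr_\cM^*o^*\eta$. Along the zero section the $\alpha^\mu$ vanish and $\bQ\alpha^\mu=\iota_q\alpha^\mu$. So $o^*L_\bQ\lambda=\kappa(q)=\pm d\theta$, and $o^*\eta=\pm d\,o^*L_\bQ\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Step 1: transgression.} We proceed as in \cite{Sev1,SS}. Let $\eta$ be a closed 2-form of degree $k$ on a $Q$-manifold $\cB$ and take $\phi\in K_k(\cB)(S)$. The component of $\phi^*\eta$ along $S$ is a 2-form on $S$ with values in $\Omega^k(\Delta^k)$. Integrating it over $\Delta^k$ gives a closed 2-form $\widehat\eta$ on $K_k(\cB)$. By Stokes' theorem, the simplicial coboundary of $\widehat\eta$ is $\pm\widehat{L_Q\eta}$.

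Lemma \ref{forms} and the multiplicativity of $\omega_1$ now show that $\widehat\omega_0\pm\widehat\omega_1$ is a cocycle of total degree $n+1$ on $K_\bullet(\cB_\bullet)$, for the appropriate sign. It defines a map $Y\to K(\Omega^2_{cl},n+1)$. The target is $(n+1)$-truncated, so this map factors through $Z$.

\emph{Step 2: nondegeneracy.} We can check it on the \'etale cover $\re\cB_0\to Z$, where the form is $\widehat\omega_0$. The simplicial tangent space at $m\in M$ consists of the degree zero cocycles in $\Omega(\Delta^\bullet)\otimes T_m\cB_0$, where $T_m\cB_0$ carries the linearization of $\bQ$. By the simplicial de Rham theorem, integration $v\mapsto\int_{\Delta^i}v$ is a quasi-isomorphism from its normalized complex to $T_m\cB_0$. Shuffles triangulate $\Delta^i\times\Delta^j$, so \eqref{shuffle} becomes
\begin{equation}\label{pairing}
\langle v,w\rangle=\int_{\Delta^i\times\Delta^j}\omega_0(v,w)=\pm\,\omega_0\Big(\int_{\Delta^i}v,\int_{\Delta^j}w\Big).
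\end{equation}
Since $\omega_0$ is nondegenerate and $\bQ$-invariant, this pairing is perfect on homology.

\emph{Step 3: the Lagrangian structure.} Let $n=1$. Let $\cB^0_\bullet\subset\cB_\bullet$ be the resolution of the body $G\rightrightarrows M$ with its zero quasi $Q$-structure, so that $\cB_0^0=A[1]$. Let $Y^0$ be its realization. The map $X\to Y$ factors through $Y^0$. Forms of positive degree vanish on the body, so $\omega_1$ and $\lambda$ vanish on $\cB^0_\bullet$. This trivializes the pullbacks of our form to $Y^0$ and to $X$.

The map $X\to Y^0$ is a quasi-isomorphism on tangent complexes. In fact, the cokernel of $T_mG^{(p)}\to T_m\cB_p^0$ is a shift of the simplicial vector space $p\mapsto A_m^{p+1}$, which is acyclic. So it is enough to show that $Y^0\to Y$ is Lagrangian. On \'etale covers this map is $\re A[1]\to\re\cB_0$. Equation \eqref{pairing} holds at the level of chains, so it remains to see that the isotropic subcomplex $T_mA[1]\subset T_m\cB_0$ has half the dimension. Since $\kappa$ is an isomorphism, we have $E\cong A^*$ and $C\cong T^*M$. So $T_m\cB_0$ is $T^*_mM\to A_m\oplus A^*_m\to T_mM$, while $T_mA[1]$ is $A_m\to T_mM$.

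Finally, the cotangent quasi LA-groupoid of a quasi Poisson groupoid is a symplectic quasi $Q$-groupoid of degree one \cite[\S 3.6.1]{AC}. By Theorem \ref{B} it is the Lie algebroid of $X\times_ZX$.
\end{proof}

\section{Epilogue: the global picture}

Our results can be read without reference to presentations. A Lie algebroid over a differentiable stack $X$ is the relative tangent stack of a surjective submersion $X\to Z$, where $Z$ is a differentiable 3-stack. Locally, its flat connections are the maps into the fibres of this submersion. When the algebroid is the cotangent algebroid of a 1-shifted Poisson structure, $Z$ is 2-shifted symplectic and $X\to Z$ is Lagrangian. This is the same relation as the one between an integrable Poisson manifold and the quotient stack of its symplectic groupoid, one degree higher and with no integrability hypothesis. One more degree up, every quasi CA-groupoid has a 3-shifted symplectic differentiable 4-stack as its global counterpart. This includes the doubles of multiplicative Lie bialgebroids and the exact twisted CA-groupoids of \cite[\S 4.2]{AC}.

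\appendix
\section{Filling horns by flows}\label{app}

Here we prove Proposition \ref{lift}. Horns in spatial realizations are filled in \cite{Hen,SS} by methods involving Banach manifolds. For the relative statements that we need, an ordinary differential equation is enough.

Let $\cB$ be a $Q$-manifold. Choose a splitting $C(\cB)=\Gamma(\sym F)$, where $F$ is a positively graded vector bundle over the body. Choose finitely many homogeneous sections $u^a$ of $F$ and $e_a$ of $F^*$ with $\sum_au^a\otimes e_a=\mathrm{id}$, and let $\partial_a$ be the contraction with $e_a$.

\begin{lem}\label{ode}
Let $P$ and $S$ be supermanifolds and let $t$ be the coordinate of $\bR$. Take $\phi_0\in\Flat(P,S;\cB)$. Take forms $\beta^a_t$ on $P$, depending smoothly on $t$ and $S$, of degree and parity $|u^a|-1$. Then there is a unique $Q$-morphism $\phi:T[1](\bR\times P)\times S\to\cB$ such that
\[\phi|_{t=0}=\phi_0,\qquad\iota_{\partial_t}\phi^*u^a=\beta_t^a.\]
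It is defined on the open set where the solution of an ordinary differential equation in $t$ on the body of $\cB$ exists.
\end{lem}
\begin{proof}
For a graded map $\phi$, write $\phi^*f=\phi_t^*f+dt\,\psi_t(f)$. Then $\psi_t$ is a derivation of degree $-1$ along $\phi_t$. The map $\phi$ is a $Q$-morphism if and only if
\begin{equation}\label{evol}
d_P\,\phi_t^*=\phi_t^*\,Q,\qquad\partial_t\phi_t^*=d_P\,\psi_t+\psi_t\,Q.
\end{equation}
On $T[1]P\times S\times\cB$ consider the vector fields
\[\Psi_t=\sum_a\beta^a_t\,\partial_a,\qquad R_t=[d_P+Q,\Psi_t].\]
The second one has degree zero, is tangent to the factor $\cB$ and commutes with $d_P+Q$. Move the graph of $\phi_0$ by its flow, whose domain is that of the flow on the body. We get graphs $\bar\phi_t$ of $Q$-morphisms $\phi_t$. Put $\psi_t=\bar\phi_t^*\Psi_t$. Then the flow equation $\partial_t\phi_t^*=\bar\phi_t^*R_t$ is the second equation in \eqref{evol}. So we obtain a $Q$-morphism, which we denote by $\operatorname{Sol}(\phi_0,\beta)$.

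A derivation of degree $-1$ annihilates the functions of degree zero, so it satisfies $\psi_t=\sum_a\psi_t(u^a)\,\phi_t^*\partial_a$. Therefore any solution of \eqref{evol} solves the flow equation with $\beta^a_t=\psi_t(u^a)$. In other words, every $Q$-morphism satisfies
\begin{equation}\label{unique}
\phi=\operatorname{Sol}\big(\phi|_{t=0},\ \iota_{\partial_t}\phi^*u\big).
\end{equation}
If the $u^a$ form a frame, this is the statement. If they are linearly dependent, the condition on $\iota_{\partial_t}\phi^*u^a$ is to be read as $\iota_{\partial_t}\phi^*=\sum_a\beta_t^a\,\phi_t^*\partial_a$. Below we only use the construction $\operatorname{Sol}$ and the identity \eqref{unique}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
Choose affine coordinates in which $\Delta^k=\{x_i\ge0,\ \sum_ix_i\le1\}$ and the horn consists of the faces $x_i=0$, $1\le i\le k$. Put $t=x_1$. The simplex is a union of segments in the direction $\partial_t$ which start on the first face, and $\partial_t$ is tangent to the other faces of the horn. For $J\subset\{1,\dots,k\}$, let $\pi_J$ be the projection that sets $x_j=0$ for $j\in J$. A compatible family of forms $\rho$ on the faces of the horn has the linear extension
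\[\operatorname{Ext}(\rho)=\sum_{J\ne\emptyset}(-1)^{|J|+1}\pi_J^*\rho.\]

(a) Since $p$ is a fibration, we can choose a splitting $C(\cE)=\Gamma(\sym(p^*F\oplus F'))$ compatible with the one of $\cB$. As generators we use the $p^*u^a$ together with a family $u'^b$ for $F'$. The contractions of the first kind are $p$-related to the $\partial_a$, and those of the second kind are $p$-related to zero.

A lifting problem consists of a horn $(\phi_i)$ in $K(\cE)_T$, a filler $\chi$ of its image in $K(\cB)_T$, and a compatible filler $\phi^\circ$ of its image in $K(\cE)_*$. Regard $\eta^b_\circ=(\phi^\circ)^*u'^b$ as independent of $T$ and put
\[\eta^b=\eta_\circ^b+\operatorname{Ext}\big(\phi_i^*u'^b-\eta^b_\circ|_{x_i=0}\big).\]
This form extends the $\phi_i^*u'^b$, and it equals $\eta_\circ^b$ at the origin of $T$. Define
\[\phi=\operatorname{Sol}\big(\phi_1,\ (\iota_{\partial_t}\chi^*u^a,\ \iota_{\partial_t}\eta^b)\big).\]
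At the origin of $T$ this is $\phi^\circ$, by \eqref{unique}. Since $\Delta^k$ is compact and the domain of a flow is open, $\phi$ is defined near $\Delta^k\times0$. The construction $\operatorname{Sol}$ commutes with restriction to the faces $x_i=0$ for $i\ge2$, and with composition with $p$. So \eqref{unique} shows that $\phi$ restricts to the $\phi_i$ and that $p\circ\phi=\chi$.

(b) Now we are given a horn $(\phi_i)$ in $K^N(\cB)_T$ and a filler $\chi$ of its reduction modulo $I$. Regard $\chi^*u^a$ as a form on $N\times\Delta^k$ without differentials along $N$, and put
\[\eta^a=\chi^*u^a+\operatorname{Ext}\big(\phi_i^*u^a-\chi^*u^a|_{x_i=0}\big),\qquad\phi=\operatorname{Sol}(\phi_1,\iota_{\partial_t}\eta).\]
We have $\eta^a\equiv\chi^*u^a$ modulo $I$, and $\operatorname{Sol}$ commutes with reduction modulo $I$. By \eqref{unique}, $\phi$ reduces to $\chi$. In particular the equation on the body is the one solved by $\chi$, so $\phi$ is defined along all of $\Delta^k$. It restricts to the $\phi_i$ as in (a).
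\end{proof}

\end{document}
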